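# Itô's Rule for Rough Functions of Assets with Non-Gaussian Price Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how smooth a function must be to obey the non-Gaussian Itô rule. For every Lévy process, in any dimension and from any starting point, the exact condition on the second or any higher modulus of smoothness is square summability over length scales, where the usual formula requires summability. We extend the rule to noise whose characteristics fluctuate in time, with no Markov or nondegeneracy assumption. For jumps of any index between 0 and 2 we find the exact balance between the smoothness of the function and the time regularity of the noise.

## I. Introduction

Changes of logarithmic asset prices have far more weight in their tails than a Gaussian law allows [1]. They are commonly fitted by truncated Lévy, Meixner, or generalized hyperbolic distributions [2]. Kleinert [3] wrote the Fourier transform of such a distribution as $e^{-H(p)}$ and obtained from a path integral the rule
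$$
\frac{d}{dt}\,E f(X_t)=-E\,[H(i\partial_x)f](X_t). \tag{1}
$$
His derivation expands $f$ to all orders and keeps the volatility constant. The purpose of this paper is to find how far both assumptions can be relaxed. We ask for the rule along each path: $f(X_t)$ should be a martingale plus the time integral of $-H(i\partial_x)f$. No rule of this kind exists when $f(X)$ is not a semimartingale.

For $C^2$ functions the pathwise formula is classical [4]. Its extensions fall into three groups. The first lowers the smoothness as long as the integral over jump sizes converges absolutely [5,6,7]; for a smoothness class this is a condition of Dini type. The second uses the Markov property or nondegeneracy, through potentials, Dirichlet forms, local times, or occupation estimates [8,9,10,11]. The third admits a remainder that need not have finite variation [12,13,14]. To my knowledge, the exact modulus of smoothness has not been determined for a general Lévy process, or for noise with fluctuating characteristics.

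Put $H^*(r)=\sup_{|p|\le1/r}|H(p)|$. For a Lévy process and a power-like modulus $\omega$, we show that all functions with modulus $\omega$ obey the rule if and only if
$$
\int_0^1\big[\omega(r)H^*(r)\big]^2\,\frac{dr}{r}<\infty .
$$
Theorem 2 gives the criterion for arbitrary moduli. Theorems 1 and 3 treat a random, time-dependent Hamiltonian $H_t$. For instance, let $H_t$ grow at most like $|p|^\mu$, $0<\mu<2$, with mean-square modulus of continuity $\log^{-\gamma}(1/|t-s|)$, and let $\omega(r)=r^\mu\log^{-\beta}(1/r)$. The rule then holds for all such processes and functions exactly when
$$
\beta>\max(1/2,\,1-\gamma). \tag{2}
$$
Absolute convergence requires $\beta>1$. The additional range contains functions whose jump integral converges absolutely at no point.

Square conditions of this type go back to the differentiability theorems of Weiss and Zygmund, John and Nirenberg, and Stein and Zygmund [15]. Those theorems concern Lebesgue measure, whereas the law of our process may be singular. We shall use orthogonality in time instead of orthogonality in space.

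Section II recalls the Gaussian case and the rule for smooth functions. Section III contains the extension and its converses.

## II. Gaussian Approximation and the Rule for Smooth Functions

Let $X$ be a real Brownian motion and $f(x)=\sum_j s_j4^{-j}\cos(2^jx)$. The Itô correction is formally $-\frac12\sum_js_j\cos(2^jX_t)$. A termwise estimate needs $\sum|s_j|<\infty$. But the mean occupation density of $X$ is bounded and has Gaussian tails, so Parseval's identity gives mean-square convergence as soon as $\sum s_j^2<\infty$.

There is a second way to understand this cancellation. The $j$th term oscillates on the time scale $4^{-j}$, so different terms occupy different frequency bands in time. This explanation needs no density, and it is the one we shall make precise.

From now on time runs over $[0,1]$, and the filtration satisfies the usual conditions. Let $X$ be a semimartingale in $\mathbb R^d$ with predictable drift rate $b_t$, covariance rate $c_t$, and jump compensator $\nu_t(dy)\,dt$. Set
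$$
L_tg(x)=b_t\cdot\nabla g+\tfrac12\operatorname{tr}(c_t\nabla^2g)
+\int\big[g(x+y)-g(x)-1_{|y|\le1}\,y\cdot\nabla g(x)\big]\nu_t(dy).
$$
The Hamiltonian is defined by $L_te^{-ip\cdot x}=-H_t(p)e^{-ip\cdot x}$, so that $L_t=-H_t(i\partial_x)$. For $g\in C_b^2$, Itô's formula [4] reads
$$
g(X_t)=g(X_0)+\int_0^tL_sg(X_s)\,ds+M^g_t, \tag{3}
$$
$$
M^g_t=\int_0^t\nabla g(X_{s-})\cdot dX^c_s+\int_0^t\!\!\int\big[g(X_{s-}+y)-g(X_{s-})\big]\tilde N(ds,dy). \tag{4}
$$
Here $X^c$ is the continuous martingale part and $\tilde N$ is the compensated jump measure. The predictable quadratic variation is
$$
\langle M^g\rangle_t=\int_0^t\big(L_s|g|^2-2\operatorname{Re}\bar gL_sg\big)(X_s)\,ds. \tag{5}
$$

Averaging (3) gives (1). The unaveraged equation in [3] omits the integral of $g(X_-+y)-g(X_-)-yg'(X_-)$ against $\tilde N$. This term has mean zero but does not vanish in general, and we retain it.

Below, $\|\cdot\|$ is the supremum norm, and $C$ denotes constants that may change from line to line.

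## III. Non-Gaussian Fluctuations

### A. Truncated Lévy, Meixner, and Other Distributions

The truncated Lévy Hamiltonian
$$
H(p)=\frac{\sigma^2\alpha^{2-\mu}}{2\mu(1-\mu)}\big[(\alpha+ip)^\mu+(\alpha-ip)^\mu-2\alpha^\mu\big]
$$
grows like $|p|^\mu$. The Meixner and generalized hyperbolic Hamiltonians in [3] grow like $|p|$, and we assign them the index $\mu=1$. A general Hamiltonian need not follow a power law. We measure operators at the length scale $r$ by
$$
|g|_r=\|g\|+r\|\nabla g\|+r^2\|\nabla^2g\|,\qquad \|L\|_r=\sup_{|g|_r\le1}\|Lg\|.
$$
The standard estimate (compare [16]) is
$$
\|L\|_r\le C_d\,H^*(r). \tag{6}
$$
Indeed, by scaling we may take $r=1$. Averaging $\operatorname{Re}H$ over the unit ball bounds $\operatorname{tr}c+\int(1\wedge|y|^2)\nu(dy)$ by $CH^*(1)$. The imaginary part then gives the same bound for $|b|$, and Taylor's formula yields (6).

### B. Fluctuating Volatility

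Let $h\ge1$ be nonincreasing on $(0,1]$, and let $\eta:(0,1]\to[0,1]$ be nondecreasing. We assume that, for some constant $K$ and all $r\in(0,1]$,

**(A)** almost surely, $H_t^*(r)\le h(r)$ for all $t$;

**(B)** $\big(E\|L_t-L_s\|_r^2\big)^{1/2}\le Kh(r)\,\eta(|t-s|)$ whenever $0<|t-s|\le1/h(r)$.

Every Lévy process satisfies these conditions with $h=1+H^*$ and $\eta=0$. At the other extreme, (B) with $\eta=1$ follows from (A) and (6). No lower bound on the noise is assumed.

Apply (3) on $[s,t]$ to the process $X-X_s$ and the function $1-e^{-|x|^2/r^2}$. By (A) and (6),
$$
E\min\big(1,|X_t-X_s|^2/r^2\big)\le Ch(r)|t-s|. \tag{7}
$$

As an example take $dX_t=\sigma_t\,dZ_t$ on the line. Let $\sigma$ be bounded and predictable, and let $Z$ be a symmetric pure-jump Lévy process with jump density at most $C|y|^{-1-\mu}$, $0<\mu<2$. Then (A) holds with $h=Cr^{-\mu}$. If $|g|_r\le1$ and $z=|y|/r$, a change of $\sigma$ by an amount $\delta$ changes $g(x+\sigma y)+g(x-\sigma y)$ by at most
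$$
C\min(1,\delta z,\delta z^2)\le C\delta^{\mu/2}\min(z^{\mu/2},z^2).
$$
Integration over $y$ shows that (B) holds whenever
$$
E|\sigma_t-\sigma_s|^\mu\le C\eta(|t-s|)^2. \tag{8}
$$
The volatility may vanish, jump, and depend on the whole past of $Z$.

### C. Smoothness Classes and Their Length Scales

Fix an integer $m\ge1$. A *modulus* is a continuous nondecreasing function $\omega$ on $(0,1]$ with $\omega(0+)=0$ and $\omega(1)=1$, such that $\omega(r)/r^m$ is nonincreasing and tends to infinity as $r\to0$. Explicit formulas for moduli are meant for small $r$ and up to constants.

Let $\Delta_y^m$ be the $m$th difference with step $y$. We denote by $\Lambda$ the Banach space of real continuous functions with
$$
\|f\|_\Lambda=\|f\|+\sup_{0<|y|\le1}\|\Delta_y^mf\|/\omega(|y|)<\infty.
$$

We use Oskolkov's discretization of a modulus [17]. Put $r_0=1$, and let $r_{j+1}$ be the largest $r<r_j$ such that
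$$
\omega(r)\le\tfrac12\omega(r_j),\qquad \omega(r)/r^m\ge2\,\omega(r_j)/r_j^m. \tag{9}
$$
At $r=r_{j+1}$ at least one of these is an equality, and $r_{j+1}\le4^{-1/m}r_j$. Write
$$
\omega_j=\omega(r_j),\quad h_j=h(r_j),\quad \eta_j=\eta(1/h_j),\quad a_j=\omega_jh_j,\quad \bar a_j=a_j+a_{j+1}.
$$
The quantity that governs the rule is
$$
\boxed{\;\Sigma^2=\sum_ja_j^2+\sum_{j,k}a_ja_k\,\eta^2_{\max(j,k)}\;} \tag{10}
$$
Its finiteness means $\sum a_j^2<\infty$ if $\eta=0$, and $\sum a_j<\infty$ if $\eta=1$.

Until the end of Subsection E we take $m\ge2$ and $\|f\|_\Lambda\le1$. Choose $\phi\in C_c^\infty$ with integral one and vanishing moments of orders $1,\dots,m-1$, and put $f_r=f*r^{-d}\phi(\cdot/r)$.

By the equivalence of the modulus of smoothness and the $K$-functional [18], for each $r$ we can write $f=u+v$ with $\|u\|+r^m\|\nabla^mv\|\le C\omega(r)$. Treating $u$ and $v$ separately gives
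$$
\|f-f_r\|+r^m\|\nabla^mf_r\|+r^{m+1}\|\nabla^{m+1}f_r\|\le C\omega(r). \tag{11}
$$
We also use the Landau–Kolmogorov inequality
$$
\rho^n\|\nabla^nG\|\le C(\|G\|+\rho^m\|\nabla^mG\|),\qquad 0\le n\le m,\quad \rho>0.
$$

Let $g=f_r-f_{r_j}$ with $r_{j+1}\le r\le r_j$. By these two estimates, each of the functions $G=g$ and $G=r_{j+1}\partial_ig$ satisfies
$$
\|G\|\le C\omega_j,\qquad\|\nabla^mG\|\le C\omega_{j+1}/r_{j+1}^m .
$$
Put $j'=j+1$ if the first relation in (9) is an equality, and $j'=j$ otherwise. In both cases $\|G\|+r_{j'}^m\|\nabla^mG\|\le C\omega_{j'}$. Since $m\ge2$, it follows that $|G|_{r_{j'}}\le C\omega_{j'}$. The operator $L_t$ commutes with derivatives, so (6) gives
$$
\|g\|\le C\omega_j,\qquad |g|_{r_{j'}}\le C\omega_{j'},\qquad \|L_tg\|+r_{j+1}\|\nabla L_tg\|\le C\bar a_j. \tag{12}
$$

### D. Frequency Content of the Drift

Set $g_j=f_{r_{j+1}}-f_{r_j}$ and $B_j(t)=L_tg_j(X_t)$. We regard $B_j$ as an element of $L^2(dt\times P)$, with norm $\|\cdot\|_2$ and scalar product $(\cdot,\cdot)$. Let $Q_n$ be the orthogonal projection that averages each path over the dyadic time intervals of length $u_n=2^{-n}$, $n\ge0$.

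*Slow components.* Apply (5), and use (3) for $g_j^2$. With (12) this gives
$$
E\big(M^{g_j}_{s+u}-M^{g_j}_s\big)^2
=E\big[g_j^2(X_{s+u})-g_j^2(X_s)\big]-2E\!\int_s^{s+u}\!g_j(X_t)B_j(t)\,dt
\le C(\omega_j^2+u\omega_j\bar a_j).
$$
By (3), the same bound holds for $E(\int_s^{s+u}B_j\,dt)^2$. This expectation is also at most $Cu^2\bar a_j^2$. Use the first bound if $\omega_j\le u\bar a_j$ and the second otherwise. Both cases give $Cu\omega_j\bar a_j$, and therefore
$$
\|Q_nB_j\|_2\le C\sqrt{\bar a_j\omega_j/u_n}. \tag{13}
$$

*Fast components.* Write
$$
B_j(t)-B_j(s)=(L_t-L_s)g_j(X_t)+\big[L_sg_j(X_t)-L_sg_j(X_s)\big].
$$
By (12), its absolute value is at most
$$
C\omega_{j'}\|L_t-L_s\|_{r_{j'}}+C\bar a_j\min\big(1,|X_t-X_s|/r_{j+1}\big).
$$
If $h_{j+1}u_n\le1$, then (B), (7), and Jensen's inequality yield
$$
\|(1-Q_n)B_j\|_2\le C\bar a_j\Big(\sqrt{h_{j+1}u_n}+\eta(u_n)\Big). \tag{14}
$$
If $h_{j+1}u_n>1$, this follows from $|B_j|\le C\bar a_j$.

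### E. Generalized Itô Rule

We now separate the two terms in (14). The projections $D_n=Q_{n+1}-Q_n$ are mutually orthogonal, and $1-Q_n=\sum_{i\ge n}D_i$. Define
$$
\mathcal N_j=\{n\ge0:\eta(u_n)^2>h_{j+1}u_n\},\qquad W_j=\sum_{n\in\mathcal N_j}D_nB_j,\qquad V_j=B_j-W_j.
$$

Let $j\le k$, so that $\mathcal N_k\subset\mathcal N_j$. If $\mathcal N_k$ is empty, then $W_k=0$. Otherwise let $n$ be its least element. Then $Q_nW_k=0$, and $u_n<1/h_{k+1}$ because $\eta\le1$. From (14),
$$
|(W_j,W_k)|\le\|(1-Q_n)B_j\|_2\,\|(1-Q_n)B_k\|_2\le C\bar a_j\bar a_k\,\eta_{k+1}^2. \tag{15}
$$

The element $V_j$ inherits from $B_j$ the bound (13) and the bound $\|V_j\|_2\le C\bar a_j$. Applying (14) at the first index not less than $n$ that lies outside $\mathcal N_j$, we also obtain
$$
\|(1-Q_n)V_j\|_2\le C\bar a_j\sqrt{h_{j+1}u_n}.
$$
If there is no such index, the left side is zero.

For $j<k$ put $\tau=2^{-(k-j)/2}$, and choose $n$ with $\tau/2<h_{j+1}u_n\le\tau$. By (9),
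$$
\omega_kh_{j+1}\le2^{-(k-j-1)}a_{j+1}\le2\tau^2\bar a_j.
$$
Hence
$$
\begin{aligned}
|(V_j,V_k)|&\le\|V_j\|_2\|Q_nV_k\|_2+\|(1-Q_n)V_j\|_2\|V_k\|_2\\
&\le C\sqrt\tau\,\big(\bar a_j^{3/2}\bar a_k^{1/2}+\bar a_j\bar a_k\big)
\le C\,2^{-(k-j)/4}(\bar a_j^2+\bar a_k^2).
\end{aligned} \tag{16}
$$
Sum (15) and (16), add the diagonal terms $\|V_j\|_2^2$, and use that $\eta_j$ is nonincreasing. The result is
$$
\Big\|\sum_{j=J}^{J'}B_j\Big\|_2^2\le C\sum_{j\ge J}a_j^2+C\sum_{j,k\ge J}a_ja_k\,\eta^2_{\max(j,k)}. \tag{17}
$$

Suppose that $\Sigma<\infty$. By (17), $L_tf_{r_j}(X_t)$ converges in $L^2(dt\times P)$. By (12) and $\bar a_j\to0$, the convergence holds along all $r\to0$. Since $\|L_tf_1\|\le Ca_0$, the limit has norm at most $C\Sigma$.

As $f_r\to f$ uniformly, (3) shows that the martingales $M^{f_r}$ converge in mean square. Their continuous and jump parts are orthogonal, so each part converges. By the isometry the jump integrands converge in $L^2(\nu_t(dy)\,dt\,dP)$, and their pointwise limit is $f(X_{t-}+y)-f(X_{t-})$.

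If $c_t$ does not vanish almost everywhere, (A) forces $h(r)\ge\varepsilon r^{-2}$ for some $\varepsilon>0$. Then $\omega_j\le Cr_j^2$, and (12) gives $\|\nabla g\|\le Cr_j$. In this case $f\in C^1$ and $\nabla f_r\to\nabla f$ uniformly, which identifies the continuous part. We have proved the following rule.

**Theorem 1.** *Let $X$ satisfy (A) and (B), let $m\ge2$, and suppose $\Sigma<\infty$. For every $f\in\Lambda$ the limit*
$$
B^f_t=-\lim_{r\to0}\,[H_t(i\partial_x)f_r](X_t)
$$
*exists in $L^2(dt\times P)$, and*
$$
f(X_t)=f(X_0)+\int_0^tB^f_s\,ds+M_t^f,\qquad \|B^f\|_2\le C(d,m,K)\,\Sigma\,\|f\|_\Lambda. \tag{18}
$$
*Here $M^f$ is the square-integrable martingale (4). Its first term is omitted if $X^c=0$; otherwise $f$ is automatically $C^1$. In particular, $\frac{d}{dt}Ef(X_t)=EB_t^f$ for almost every $t$.*

By uniqueness of the decomposition, $B^f$ does not depend on $\phi$.

Terms of lower order need no time regularity. Suppose we add to the right side of (B) a term $\ell(r)\ge0$ with $\sum\omega_j\ell(r_j)<\infty$. This adds $Ce_j$ to (14), where $e_j=\omega_{j'}\ell(r_{j'})$. Replace $B_j$ by $Q_nB_j$ at the first $n$, if any, for which $\bar a_j(\sqrt{h_{j+1}u_n}+\eta(u_n))\le e_j$. The new elements satisfy (13) and (14), and the errors have summable norms. Thus Theorem 1 remains true with $\Sigma+\sum e_j$ in the bound.

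### F. Breakdown of the Rule for Lévy Processes

All our converses rest on one test, which combines the classical devices of random signs and Baire category.

Let $X$ satisfy (A), and let $\mathcal B$ be a Banach space of real functions continuously embedded in $C_b$. Suppose there are complex functions $G_l\in C_b^2$ with these properties:

1. The real and imaginary parts of all sums $\sum_{l\le n}\pm G_l$ form a bounded set in $\mathcal B$.
2. $\sum_l(E|M_1^{G_l}|^2)^{1/2}<\infty$.
3. The variables $Y_l=\int_0^1|L_tG_l(X_t)|\,dt$ satisfy $\sum Y_l^2=\infty$ with positive probability.

**Lemma.** *The functions $f\in\mathcal B$ for which $f(X)$ is a semimartingale form a meagre set.*

*Proof.* Fix a path, take independent random signs, and put
$$
Z_n=\int_0^1\Big|\sum_{l\le n}\pm L_tG_l(X_t)\Big|dt,\qquad S_n=\int_0^1\Big(\sum_{l\le n}|L_tG_l(X_t)|^2\Big)^{1/2}dt.
$$
Khintchine's inequality gives $E_\pm Z_n\ge c_0S_n$ with an absolute $c_0>0$. Minkowski's inequality gives $E_\pm Z_n^2\le S_n^2$ and $S_n^2\ge\sum_{l\le n}Y_l^2$. By the Paley–Zygmund inequality, $Z_n\ge c_0S_n/2$ for at least a fraction $c_0^2/4$ of the signs.

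By property 3 and Fubini's theorem, there is therefore an $\varepsilon>0$ with the following property. For every $R$, the real or imaginary part $F_R$ of some signed sum satisfies
$$
P\Big(\int_0^1|L_tF_R(X_t)|\,dt>R\Big)\ge4\varepsilon. \tag{19}
$$

For $q\in\mathbb N$, let $\mathcal E_q$ be the set of $f\in\mathcal B$ such that $P(|\int_0^1\xi\,df(X)|>q)\le\varepsilon$ for all elementary predictable $\xi$ with $|\xi|\le1$. These integrals are finite sums, so $\mathcal E_q$ is closed by Fatou's lemma. If $f(X)$ is a semimartingale, the integrals are bounded in probability, and $f$ lies in some $\mathcal E_q$. It suffices to show that no $\mathcal E_q$ has an interior point.

Suppose $f$ is one. By property 1 there is a $\delta>0$ with $f+\delta F_R\in\mathcal E_q$ for all $R$. Then
$$
P\Big(\Big|\int_0^1\xi\,dF_R(X)\Big|>2q/\delta\Big)\le2\varepsilon.
$$
The drift and the bracket of $F_R(X)$ have bounded densities. Approximation in $L^2(dt\times P)$ therefore extends this inequality to all predictable $|\xi|\le1$.

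Take $\xi_t=\operatorname{sgn}L_tF_R(X_{t-})$. The integral becomes $\int|L_tF_R(X_t)|dt+\int\xi\,dM^{F_R}$. By property 2, the last term is bounded in mean square, uniformly in $R$. For large $R$, Chebyshev's inequality bounds the probability in (19) by $3\varepsilon$, a contradiction. ∎

We shall use plane waves $s_je^{-ip_j\cdot x}$ with
$$
|p_j|\le1/r_j,\qquad 0\le s_j\le\omega_j,\qquad \sup_j s_jh_j<\infty. \tag{20}
$$
Their signed sums are bounded in $\Lambda$. Indeed, $\sum\omega_j\le2$, and for $r_{k+1}\le|y|\le r_k$ the relations (9) give
$$
\sum_j\omega_j\min(1,|y|/r_j)^m\le2|y|^m\omega_k/r_k^m+2\omega_{k+1}\le4\omega(|y|).
$$
By (5), the martingale of the $j$th wave has norm at most $s_j\sqrt{2h_j}\le C\sqrt{\omega_j}$, which is summable. So properties 1 and 2 hold for these waves, and also for their sums over disjoint finite sets of indices.

Now let $X$ be a Lévy process, with $h=1+H^*$. Choose $|p_j|\le1/r_j$ with $|H(p_j)|=H^*(r_j)$, and put $s_j=\min(\omega_j,1/h_j)$. For $G_j=s_je^{-ip_j\cdot x}$ we have
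$$
Y_j=s_jH^*(r_j)=\min(a_j,1)-s_j.
$$
Since $\sum s_j<\infty$, property 3 holds whenever $\sum a_j^2=\infty$. The same argument applies on every time interval with rational endpoints. Together with Theorem 1 this proves:

**Theorem 2.** *Let $X$ be any Lévy process in $\mathbb R^d$, with any initial law, and let $m\ge2$. Then $f(X)$ is a semimartingale for every $f\in\Lambda$ if and only if*
$$
\sum_j\big[\omega(r_j)H^*(r_j)\big]^2<\infty. \tag{21}
$$
*If the series converges, the rule (18) holds. If it diverges, then for all $f$ outside a meagre subset of $\Lambda$, the process $f(X)$ is a semimartingale on no time interval. The last assertion also holds for $m=1$.*

Suppose that, for some $\varepsilon>0$, $\omega(r)r^{-\varepsilon}$ is nondecreasing and $\omega(r)r^{\varepsilon-m}$ is nonincreasing. Then $4^{1/m}\le r_j/r_{j+1}\le2^{1/\varepsilon}$, and by monotonicity (21) is equivalent to the integral condition of the Introduction.

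### G. Breakdown of the Rule for Fluctuating Hamiltonians

We next show that the double series in (10) is necessary as well. Let $h(r)=r^{-\mu}$ with $0<\mu<2$, let $\eta(u)/\sqrt u$ be nonincreasing, and suppose $\Sigma=\infty$. It suffices to work on one coordinate axis.

If $\sum a_j^2=\infty$, Theorem 2 applies to the stable process with $H=|p|^\mu/2$. We therefore assume that $\sum a_j^2<\infty$ and that the double series diverges. The idea is to make many length scales feed a single frequency in time.

*Choice of blocks.* We partition the indices into consecutive finite blocks $I_l$, with last elements $n_l$, such that
$$
\sum_l(\eta_{n_l}A_l)^2=\infty,\qquad A_l=\sum_{j\in I_l}a_j. \tag{22}
$$
If $\inf\eta_j>0$, then $\sum a_j=\infty$, and we take blocks with $A_l\ge1$. Otherwise the $\eta_j$ are positive and tend to zero. We then take $I_l=\{j:2^{-l-1}<\eta_j\le2^{-l}\}$, ignoring empty blocks. With $x_l=2^{-l}A_l$, the double series is at most $\sum_{l,l'}2^{-|l-l'|}x_lx_{l'}\le3\sum_l x_l^2$. This proves (22).

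For $j\in I_l$ put $\lambda_j=h_{n_l}\ge h_j$ and $\varepsilon_j=\eta_{n_l}=\eta(1/\lambda_j)$.

*The process.* Choose a smooth even $\chi$ with values in $[0,1]$, with $\chi(1)=1$, and with support in $2^{-1/m}<|p|<2^{1/m}$. For small $\delta>0$ define
$$
H(t,x,p)=\tfrac12|p|^\mu+\delta\sum_j\varepsilon_jh_j\,\chi(r_jp)\cos(x/r_j-\lambda_jt). \tag{23}
$$
The functions $\chi(r_jp)$ have disjoint supports. Hence $H$ is continuous, and $|H|\le|p|^\mu$ for small $\delta$.

Write $\chi(p)=\int\kappa(z)\cos(pz)\,dz$, where $\kappa$ is an even Schwartz function with integral zero. The sum in (23) changes the stable jump density by
$$
-\delta\sum_j\varepsilon_jr_j^{-1-\mu}\kappa(y/r_j)\cos(x/r_j-\lambda_jt).
$$
Since $|z|^{1+\mu}|\kappa(z)|\le C\min(|z|,1/|z|)$ and $r_{j+1}\le4^{-1/m}r_j$,
$$
\sum_jr_j^{-1-\mu}|\kappa(y/r_j)|\le C|y|^{-1-\mu}. \tag{24}
$$
For small $\delta$, the total jump density is thus positive, symmetric, and comparable to $|y|^{-1-\mu}$.

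By Hoh's existence theorem [19], a continuous Lévy–Khintchine symbol that vanishes at $p=0$ and is bounded by $C(1+|p|^2)$ admits a càdlàg solution of its martingale problem. Apply this in the variables $(t,x)$. We obtain a semimartingale $X$ with $H_t(p)=H(t,X_{t-},p)$ [4, Theorem II.2.42]. It satisfies (A).

*Verification of (B).* The variable part of $L_t$ is $-\delta\sum_j\varepsilon_jh_j\varphi_j(t)T_j$, where
$$
\varphi_j(t)=\cos(X_{t-}/r_j-\lambda_jt),\qquad T_jg(x)=\int[g(x+r_jz)-g(x)]\kappa(z)\,dz.
$$
Since $\kappa$ is even, $\|T_j\|_r\le C\min(1,r_j^2/r^2)$. Summing geometric series gives $\sum_jh_j\|T_j\|_r\le Cr^{-\mu}$. With $u=|t-s|$, the estimate (7) gives
$$
\varepsilon_j\big(E|\varphi_j(t)-\varphi_j(s)|^2\big)^{1/2}\le C\eta(1/\lambda_j)\min(1,\sqrt{\lambda_ju})\le C\eta(u).
$$
The last step uses the monotonicity of $\eta$ if $\lambda_ju\ge1$, and that of $\eta(u)/\sqrt u$ otherwise. Minkowski's inequality now yields (B).

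*The test functions.* Put $G_l=\sum_{j\in I_l}\omega_je^{-ix/r_j}$. These waves satisfy (20), because $a_j$ is bounded. Let $\lambda=h_{n_l}$ and $U_j(t)=e^{i(\lambda t-X_t/r_j)}$. For almost every $t$, (23) gives
$$
-2e^{i\lambda t}L_tG_l(X_t)=\delta\eta_{n_l}A_l+\sum_{j\in I_l}a_j\big[U_j(t)+\delta\eta_{n_l}U_j(t)^2\big]. \tag{25}
$$

For $k=1,2$, shift the variable in $\int_0^1U_j^k\,dt$ by the half period $\pi/(k\lambda)$ and add the result to the original integral. By (7), the root mean square of this integral is at most
$$
C\big(\sqrt{h_j/\lambda}+1/\lambda\big)\le C\sqrt{h_j/\lambda}.
$$
The $h_j$ grow at least geometrically, so $\sum_{j\in I_l}h_j/\lambda\le C$. Let $R_l$ be the time integral of the sum in (25). The Cauchy–Schwarz inequality gives $E|R_l|^2\le C\sum_{j\in I_l}a_j^2$, and hence $\sum_l|R_l|^2<\infty$ almost surely.

Integrating (25) gives $2Y_l\ge\delta\eta_{n_l}A_l-|R_l|$. By (22), property 3 holds. The Lemma and Theorem 1 now give:

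**Theorem 3.** *Let $m\ge2$, let $h(r)=r^{-\mu}$ with $0<\mu<2$, and let $\eta(u)/\sqrt u$ be nonincreasing. Then $f(X)$ is a semimartingale for all $f\in\Lambda$ and all $X$ satisfying (A) and (B) if and only if $\Sigma<\infty$. If $\Sigma=\infty$, there is such a process for which this fails for every $f$ outside a meagre set. It may be taken one-dimensional, with a symmetric jump density comparable to $|y|^{-1-\mu}$.*

### H. Logarithmic Thresholds

Take $m=2$, $0<\mu<2$, and
$$
h(r)=r^{-\mu},\qquad\omega(r)=r^\mu\log^{-\beta}(1/r),\qquad\eta(u)=\log^{-\gamma}(1/u)
$$
for small arguments, with $\beta>0$ and $\gamma\ge0$. Then $a_j\asymp j^{-\beta}$ and $\eta_j\asymp j^{-\gamma}$.

The first series in (10) converges exactly when $\beta>1/2$. The second behaves like $\sum_kk^{-\beta-2\gamma}\sum_{j\le k}j^{-\beta}$, and converges exactly when $\beta+\gamma>1$. This proves (2).

For each of the distributions in Subsection A, the exact condition is therefore $\beta>1/2$. In the symmetric case it remains sufficient under any bounded volatility that satisfies (8) with $\gamma\ge1/2$.

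The gain over absolute convergence is seen in the function
$$
w(x)=\sum_{j\ge1}j^{-\beta}2^{-\mu j}\cos(2^jx),\qquad\tfrac12<\beta\le1.
$$
Splitting the sum at $2^j|y|=1$ shows that $w\in\Lambda$, so $w$ obeys (18) for all these processes. Put $w_2(x,y)=w(x+y)+w(x-y)-2w(x)$. With $\kappa$ as above,
$$
2j^{-\beta}\cos(2^jx)=\int w_2(x,y)\,2^{j(1+\mu)}\kappa(2^jy)\,dy.
$$
The estimate (24), with $2^{-j}$ in place of $r_j$, gives
$$
\int\frac{|w_2(x,y)|}{|y|^{1+\mu}}\,dy\ \ge\ C^{-1}\sum_jj^{-\beta}|\cos(2^jx)|=\infty\qquad\text{for every }x,
$$
because $|\cos z|+|\cos2z|$ is bounded away from zero.

Theorem 1 also applies to Gaussian noise. Let $dX=b_t\,dt+\sigma_t\,dW_t$ in $\mathbb R^d$, with $W$ a Brownian motion, bounded predictable coefficients, and $E|\sigma_t-\sigma_s|^2\le C\eta(|t-s|)^2$. Take $\mu=2$ and $m=3$, and absorb the drift into the lower-order term $\ell(r)=C/r$. The rule then holds under (2), although $\sigma$ may be degenerate and the second derivatives of $f$ may be unbounded.

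### I. Lipschitz Functions

It remains to explain the restriction $m\ge2$. Let $X$ be a Lévy process.

If $|H(p)|/(1+|p|)$ is unbounded, choose $|p_l|\ge1$ with $|H(p_l)|\ge2^l|p_l|$. The functions $G_l=e^{-ip_l\cdot x}/|H(p_l)|$ satisfy the hypotheses of the Lemma in $C_b^1$, with $Y_l=1$. So a generic $C_b^1$ function of $X$ is not a semimartingale.

Conversely, suppose $|H(p)|\le C(1+|p|)$. For Lipschitz $f$ with compact support, $Lf_r$ converges in $L^2(dx)$ by Plancherel's theorem. If the measure $\int_0^1P(X_t\in dx)\,dt$ has a square-integrable density, then $Lf_r(X_t)$ converges in $L^1(dt\times P)$, and we may pass to the limit in (3). Localization removes the support restriction.

This standard argument applies when $X_0$ has a square-integrable density. It applies from every starting point when $1/(1+H)\in L^2$, since $1/(1+H)$ is the Fourier transform of the resolvent kernel. Hence every locally Lipschitz function of a Meixner or generalized hyperbolic process is a semimartingale.

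In contrast to Theorem 2, the condition on the density cannot be dropped here. Put $\rho_1=2^{-12}$ and $\rho_{n+1}=\rho_n^3$. Let $X$ start at $0$ and make each of the jumps $\pm\rho_n$ at rate $n^{-1/2}/\rho_n$. Then
$$
H(p)\le4|p|\sum_nn^{-1/2}\min\big(|p|\rho_n,\,1/(|p|\rho_n)\big)=o(|p|).
$$

Call $x$ *good* if its distance from $\rho_k\mathbb Z$ is at most $\rho_k/16$ for every $k$. Jumps with index at most $k$ lie in $\rho_k\mathbb Z$. The remaining jumps form a martingale of variance at most $4\rho_{k+1}$. By Kolmogorov's inequality, $X_t$ is good for all $t\le1$ with probability at least $1-1024\sum_k\rho_k\ge1/2$.

Let $\theta$ be smooth and $2$-periodic, equal to $(-1)^i$ within distance $1/4$ of each integer $i$. Let $\zeta$ be smooth and $1$-periodic with values in $[0,1]$, equal to $1$ within distance $1/8$ of $\mathbb Z$ and to $0$ at distance $1/4$ or more. Set
$$
G_n(x)=\rho_n\,\theta(x/\rho_n)\prod_{k<n}\zeta(x/\rho_k).
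$$
We check the three properties in $\mathcal B=C_b^1$.

1. At each $x$, at most one of the products $\theta'(x/\rho_n)\prod_{k<n}\zeta(x/\rho_k)$ is nonzero. The other terms of $G_n'$ are $O(\rho_n/\rho_{n-1})$, which is summable. Signed sums are therefore bounded in $C_b^1$.
2. By (4), $E|M_1^{G_n}|^2\le C\sum_k\min(\rho_k,\rho_n)^2/\rho_k\le C\rho_n$.
3. At a good point, $|G_n|=\rho_n$. A jump $\pm\rho_k$ leaves $G_n$ unchanged if $k\ne n$, and reverses its sign if $k=n$. Thus $Y_n=4/\sqrt n$ for all $n$ with probability at least $1/2$.

The Lemma applies, and we have shown:

**Theorem 4.** *For a Lévy process whose initial law has a square-integrable density, all locally Lipschitz functions give semimartingales if and only if $H(p)=O(|p|)$ at infinity. There is, however, a symmetric Lévy process started at $0$, with $H(p)=o(|p|)$, such that $f(X)$ is not a semimartingale for any $f$ outside a meagre subset of $C_b^1$.*

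For this process choose $r_0=1$ and $r_j\le r_{j-1}/4$ with $r_jH^*(r_j)\le4^{-j}$ for $j\ge1$. Put $\omega(r_j)=2^jr_j$ and interpolate by powers. This is a modulus for $m=1$ with scales $r_j$. It satisfies (21), and its class contains $C_b^1$. Theorems 1 and 2 therefore do not extend to $m=1$.

## IV. Conclusion

The non-Gaussian Itô rule survives beyond absolute convergence of its jump integral, because different length scales contribute at different frequencies in time. For every Lévy process, the exact condition on a modulus of smoothness of order at least two is the series (21). For fluctuating characteristics the series (10) suffices, and it is exact for every jump index $0<\mu<2$. This includes the indices of all the non-Gaussian distributions treated in [3].

Two questions remain open here: whether the double series in (10) is necessary for other growth functions $h$, and which Lévy processes admit all $C^1$ functions from a prescribed starting point.

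## References

[1] B. Mandelbrot, J. Business **36**, 394 (1963).

[2] R. N. Mantegna and H. E. Stanley, Phys. Rev. Lett. **73**, 2946 (1994); I. Koponen, Phys. Rev. E **52**, 1197 (1995); W. Schoutens, *Lévy Processes in Finance* (Wiley, 2003).

[3] H. Kleinert, *Stochastic calculus for assets with non-Gaussian price fluctuations*, Physica A **311**, 536 (2002).

[4] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed. (Springer, 2003).

[5] J. Jacod, A. Jakubowski, and J. Mémin, *On asymptotic errors in discretization of processes*, Ann. Probab. **31**, 592 (2003).

[6] F. Kühn and R. L. Schilling, *On the domain of fractional Laplacians and related generators of Feller processes*, arXiv:1610.08197.

[7] R. Okhrati and U. Schmock, *Itô's formula for finite variation Lévy processes: The case of non-smooth functions*, arXiv:1507.00294.

[8] E. Çinlar, J. Jacod, P. Protter, and M. J. Sharpe, *Semimartingales and Markov processes*, Z. Wahrsch. Verw. Gebiete **54**, 161 (1980).

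[9] M. Fukushima, *On semi-martingale characterizations of functionals of symmetric Markov processes*, Electron. J. Probab. **4** (1999).

[10] P. Salminen and M. Yor, *Tanaka formula for symmetric Lévy processes*, arXiv:math/0501182; A. Santoyo Cano and G. Uribe Bravo, *A Meyer–Itô formula for stable processes via fractional calculus*, arXiv:2209.01184.

[11] N. V. Krylov, *Controlled Diffusion Processes* (Springer, 1980), Ch. 2.

[12] N. Eisenbaum and A. Walsh, *An optimal Itô formula for Lévy processes*, Electron. Commun. Probab. **14**, 202 (2009).

[13] G. Lowther, *Nondifferentiable functions of one-dimensional semimartingales*, Ann. Probab. **38**, 76 (2010); E. Bandini and F. Russo, *Weak Dirichlet processes with jumps*, arXiv:1512.06236.

[14] A. Ananova and R. Cont, *A pathwise Ito formula for weakly differentiable functions*, arXiv:2608.07365.

[15] M. Weiss and A. Zygmund, Indag. Math. **21**, 52 (1959); F. John and L. Nirenberg, Comm. Pure Appl. Math. **14**, 415 (1961); E. M. Stein and A. Zygmund, Studia Math. **23**, 247 (1964).

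[16] W. E. Pruitt, Ann. Probab. **9**, 948 (1981); R. L. Schilling, Probab. Theory Related Fields **112**, 565 (1998).

[17] K. I. Oskolkov, *Approximation properties of summable functions on sets of full measure*, Math. USSR Sb. **32**, 489 (1977).

[18] H. Johnen and K. Scherer, *On the equivalence of the K-functional and moduli of continuity and some applications*, Lecture Notes in Math. **571**, 119 (Springer, 1977).

[19] W. Hoh, *Pseudo Differential Operators Generating Markov Processes*, Habilitationsschrift (Bielefeld, 1998), Ch. 3; see also J. Kallsen and P. Krühner, arXiv:1607.02998, Theorem 2.7.
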